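\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\newtheorem{clai}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\zero}{\operatorname{Zero}}

\title[Two or infinitely many closed orbits for Euler flows]{Two or infinitely many closed orbits for steady Euler flows on three-manifolds}
\author{Claude}
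\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofer, Wysocki and Zehnder conjectured that a Reeb flow on the tight $3$-sphere has either two or infinitely many closed orbits, and this is now a theorem. Reeb flows are very special steady motions of an ideal fluid, so one may ask:

\emph{Does the same alternative hold for every smooth nowhere vanishing stationary solution of the Euler equations?}

We prove that it does, for any metric on the $3$-sphere or on a rational homology sphere, with no assumption of analyticity or non-degeneracy. More generally, we classify the steady Euler flows with finitely many closed orbits when the Euler class is torsion or the closed orbits are non-degenerate. The proof studies the ratio between the vorticity and the velocity on the set where these two commuting vector fields are collinear.
\end{abstract}

\maketitle

\section{Introduction}

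A basic question about a non-singular flow on a $3$-manifold is how many closed orbits it must have. In general there may be none \cite{K}. The answer changes when the flow comes from geometry or mechanics, and we consider here the steady motions of an ideal fluid.

Let $M$ be a compact connected oriented $3$-manifold with a Riemannian metric $g$ and a volume form $\nu$, not necessarily the Riemannian one. All objects are $C^\infty$. A \emph{steady Euler flow} is a \emph{nowhere vanishing} vector field $X$, tangent to $\partial M$, such that $\nabla_XX=-\nabla\Pi$ for some function $\Pi$, and $L_X\nu=0$. In terms of the form $\alpha=g(X,\cdot)$ and the \emph{Bernoulli function} $B=\Pi+\frac12|X|^2$, this reads
\begin{equation}\label{e.euler}
\iota_Xd\alpha=-dB,\qquad L_X\nu=0,\qquad \alpha(X)>0.
\end{equation}

The first results on closed orbits concern their existence. Etnyre and Ghrist observed that Reeb fields of contact forms solve \eqref{e.euler} with constant $B$. They found a closed orbit for analytic steady Euler flows on the sphere and on the solid torus \cite{EG1,EG2}. After Taubes' proof of the Weinstein conjecture \cite{Ta}, Hutchings and Taubes \cite{HT} and Rechtman \cite{R1} treated stable Hamiltonian structures, which correspond to constant $B$, on closed manifolds other than torus bundles over the circle. Cieliebak and Volkov \cite{CV2} reduced the case of analytic $B$ to that of constant $B$, and showed by an example that this reduction fails for smooth flows. For smooth flows plugs are known to be excluded \cite{PRT}, and the existence of one closed orbit is stated as an open question in \cite{TL}.\footnote{An existence statement appears in the earlier preprint \cite{R2}. We do not use it.}

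The number of closed orbits is well understood only for narrower classes of flows.
\begin{itemize}
\item A Reeb flow on a closed $3$-manifold has at least two closed orbits \cite{CH}. The ``two or infinity'' conjecture of Hofer, Wysocki and Zehnder \cite{HWZ} was proved in the following form by Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL2}: there are two or infinitely many as soon as the first Chern class is torsion. Colin, Dehornoy and Rechtman \cite{CDR} obtained the same alternative for all non-degenerate contact forms.
\item Cardona and Rechtman \cite{CR} classified the stable Hamiltonian structures with finitely many closed orbits, under a non-degeneracy hypothesis.
\end{itemize}
This leads to the following question.

\begin{ques}\label{q.main}
Does every steady Euler flow on the $3$-sphere have either two or infinitely many closed orbits? More generally, which steady Euler flows have only finitely many?
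\end{ques}

Let $e(X)\in H^2(M;\ZZ)$ be the Euler class of the plane bundle $TM/\RR X$. We answer Question~\ref{q.main} under the hypothesis which is used for Reeb flows:
\begin{equation}\tag{H}
\text{$e(X)$ is torsion, \emph{or} all closed orbits of $X$ are non-degenerate.}
\end{equation}

\begin{maintheorem}\label{t.A}
Let $X$ be a steady Euler flow on a closed connected oriented $3$-manifold $M$, satisfying \textup{(H)}. If $X$ has finitely many closed orbits, then one of the following holds.
\begin{enumerate}
\item $X$ has exactly two closed orbits. They are irrationally elliptic, and they are the cores of the solid tori of a genus one Heegaard splitting of $M$.
\item $X$ has a global cross section, which is a torus if $e(X)$ is torsion.
\item $M$ is a $\TT^2$-bundle over the circle and $X$ has no closed orbit.
\end{enumerate}
\end{maintheorem}

If $b_1(M)=0$, then (H) is automatic and cases (2) and (3) are impossible. Hence:

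\begin{coro}\label{c.sphere}
Every steady Euler flow on a rational homology $3$-sphere $M$ has either two or infinitely many closed orbits. It has infinitely many if $M$ is neither the sphere nor a lens space, or if some closed orbit is not irrationally elliptic.
\end{coro}

The value two occurs with non-constant $B$. Indeed, on the round sphere the Killing field $(iz_1,\sqrt2\,iz_2)$ is a steady Euler flow with $B=|X|^2$.

There is also a version with boundary.

\begin{maintheorem}\label{t.B}
Let $X$ be a steady Euler flow on a compact connected oriented $3$-manifold $M$ with non-empty boundary. Assume that $dB\neq0$ at every point of $\partial M$, and that \textup{(H)} holds or $M$ embeds in $\RR^3$. Then $X$ has infinitely many closed orbits, except in two cases:
\begin{enumerate}
\item $M$ is a solid torus and $X$ has exactly one closed orbit, which is an irrationally elliptic core;
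\item $M$ is diffeomorphic to $\TT^2\times[0,1]$ and $X$ has no closed orbit.
\end{enumerate}
\end{maintheorem}

The equations of magnetohydrostatics are \eqref{e.euler} with $B$ equal to minus the plasma pressure. Thus a nowhere vanishing equilibrium in a solid torus, whose pressure gradient does not vanish on the boundary, has one or infinitely many closed field lines.

Both theorems come from a structure result, which needs neither (H) nor finiteness.

\begin{maintheorem}\label{t.C}
Let $X$ be a steady Euler flow with at most countably many closed orbits, such that $dB\ne0$ at every point of $\partial M$. Then finitely many disjoint invariant tori without closed orbits cut $M$ into pieces, on each of which $X$ either has a global cross section or is a positive multiple of the Reeb field of a contact form.
\end{maintheorem}

The guiding idea comes from the work of Bonatti and Santiago \cite{BS} on common zeros of commuting vector fields. They study the \emph{ratio} of two such fields on the set where these are collinear, and they simplify this set by taking a generic value of the ratio. We apply this to the velocity and the vorticity, which commute by an observation of Arnold \cite{A}. The critical set of $B$ may be very complicated, but it is exactly the collinearity locus of these two fields.

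The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{s.idea} describes the argument informally.
\item Section~\ref{s.notations} fixes the notations and states the results that we quote.
\item Section~\ref{s.col} shows that generic levels of the ratio in the collinearity locus are unions of tori.
\item Section~\ref{s.leaves} shows that no two-dimensional orbit joins two different values of the ratio.
\item Section~\ref{s.prepared} proves Theorem~\ref{t.C}.
\item Section~\ref{s.proof} deduces Theorems~\ref{t.A} and~\ref{t.B}.
\end{itemize}

We close with a comment on (H). We do not treat the flows which have both a non-torsion Euler class and a degenerate closed orbit. The hypothesis is used only to quote the ``two or infinity'' theorem for contact forms. A proof of that theorem for all contact forms would therefore remove (H) from Theorems~\ref{t.A} and~\ref{t.B}.

\section{Idea of the proof}\label{s.idea}

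Let $Y$ be the vorticity of $X$, let $K$ be the set where $X$ and $Y$ are collinear, and write $Y=\mu X$ on $K$. Assume that $X$ has only countably many closed orbits.

\paragraph{Two families of tori}
Regular levels of $B$ are unions of invariant tori. For generic $c$, the set $K\cap\{\mu=c\}$ is a compact invariant subset of a smooth surface and contains no closed orbit. By the Denjoy--Schwartz theorem it is also a union of tori. We cut $M$ along more and more tori of both kinds.

\paragraph{The ends of the two-dimensional orbits}
One would like $\mu$ to be almost constant on the part of $K$ lying in each piece. The danger is a cylindrical orbit of the pair $(X,Y)$ which joins two closed orbits of $X$ with different ratios. This is the main point of the proof. The tori close to such a cylinder would all have the same irrational slope, while their periods would tend to infinity. On these tori a period is the derivative of an action, and it is also comparable to that action. Gronwall's inequality then keeps it bounded, a contradiction.

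\paragraph{Correcting the form $\alpha$}
It follows that on each small piece $d\alpha$ is close in $L^4$ to a constant multiple of $\iota_X\nu$. The pieces may have a very bad geometry. However, their boundaries are invariant, so the error extended by zero is a closed current on a fixed manifold. Hodge theory on that manifold gives a uniformly small correction of $\alpha$ which is either closed or contact.

\paragraph{Counting}
Finally we close up the contact pieces by Dehn fillings. The known results on Reeb flows and surface maps show that a piece with boundary and finitely many closed orbits is a solid torus or a thickened torus.

\section{Notations and definitions}\label{s.notations}

Closed orbits are counted as subsets of $M$. A closed orbit is \emph{non-degenerate} if no eigenvalue of its linearized return map is a root of unity. It is \emph{irrationally elliptic} if this map is conjugate to an irrational rotation. A \emph{global cross section} is a compact connected surface $\Sigma$, with $\partial\Sigma\subset\partial M$, which is transverse to $X$ and meets every orbit.

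\subsection{Velocity and vorticity: first properties}

Set $\Omega=\iota_X\nu$, a closed $2$-form, and define the \emph{vorticity} $Y$ by $\iota_Y\nu=d\alpha$. Equation~\eqref{e.euler} has the following consequences.
\begin{enumerate}
\item $L_Xd\alpha=0$, and hence $[X,Y]=0$.
\item $\iota_X\iota_Y\nu=-dB$. So $B$ is a first integral of $X$ and $Y$, and the \emph{collinearity locus} $K=\col(X,Y)$ is the set of critical points of $B$.
\item On $K$ one has $Y=\mu X$, where $\mu=\alpha(Y)/\alpha(X)$ is the \emph{ratio}. For every $c\in\RR$ the compact set
$$Z_c=\zero(Y-cX)=K\cap\mu^{-1}(c)$$
is invariant under the flow of $X$.
\end{enumerate}

\emph{From now on, $X$ has at most countably many closed orbits and $K\cap\partial M=\emptyset$.} We extend the ratio from $K$ to a smooth function on $M$ which vanishes near $\partial M$, still denoted by $\mu$. ``Invariant'' means invariant under the flow of $X$.

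\begin{rema}\label{r.surface}
The function $B$ is constant on every closed connected invariant surface $S$. Otherwise the regular levels of $B|_S$ would give uncountably many closed orbits. By \eqref{e.euler}, both $d\alpha$ and $\Omega$ then pull back to zero on $S$.
\end{rema}

In particular the components of $\partial M$ are components of levels of $B$, so $Y$ is tangent to $\partial M$. We get an action of $\RR^2$ on $M$, given by $\Phi_{(s,t)}=X_s\circ Y_t$.

A \emph{leaf} is a connected component of a set $B^{-1}(h)\setminus K$. A leaf $L$ is an embedded surface, closed in $M\setminus K$ and open in $B^{-1}(h)$, on which $d\alpha$ vanishes. It is a single orbit of $\Phi$, so $L\simeq\RR^2/\Lambda(L)$ for a discrete group $\Lambda(L)$ of \emph{periods}. Thus $L$ is a torus, a cylinder or a plane. If $L$ is not compact, then $\partial L=\overline L\setminus L$ is a non-empty compact subset of $K$, disjoint from the interior of $K$.

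\begin{rema}\label{r.period}
A non-zero period $(a,b)$ of a leaf $L$ has $b\ne0$, since otherwise $L$ would be filled with closed orbits of $X$.
\end{rema}

\subsection{Good tori}

\begin{defi}
An embedded torus $T\subset M$ is \emph{good} if it has a neighborhood $T\times I$ in $M$, with $I$ an interval and $T=T\times\{0\}$, in which every $T\times\{r\}$ is invariant.
\end{defi}

Compact leaves, and in particular the components of $\partial M$, are good tori. The next normal form is of a classical kind (compare \cite{CV1}).

\begin{lemm}\label{l.collar}
Near a good torus $T$ there are coordinates $(x,y)\in\RR^2/\Lambda$ and $r$, with $\Lambda$ a lattice, such that $T=\{r=0\}$, $\Omega=dr\wedge dy$, and $X$ is a positive multiple of $\partial_x$. Moreover $\Lambda\cap(\RR\times\{0\})=\{0\}$, so there is no closed orbit near $T$.
\end{lemm}

\begin{proof}
Write $\Omega=dr\wedge\eta_r$. Each $\eta_r$ is a closed nowhere vanishing $1$-form on $T$ whose kernel is spanned by $X$. Its cohomology class is non-zero. It is not a real multiple of an integral class, since otherwise all orbits in $T\times\{r\}$ would be closed. By continuity, the line spanned by $[\eta_r]$ does not depend on $r$. After reparametrizing $r$, we may assume that $\eta_r=\eta_0+dv_r$ for a smooth family of functions $v_r$ on $T$.

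Choose vector fields $\xi_r$ on $T$ with $\eta_r(\xi_r)=-\partial_rv_r$. The isotopy $\varphi_r$ that they generate satisfies $\varphi_r^*\eta_r=\eta_0$. Using it as a change of coordinates, we get $\Omega=dr\wedge\eta_0$.

By Remark~\ref{r.surface} the form $\theta=\alpha|_T$ is closed, and it is positive on $X$. So $(\theta,\eta_0)$ is a closed coframe on $T$. Its dual frame consists of commuting vector fields, which identify $T$ with some $\RR^2/\Lambda$ so that $\theta=dx$ and $\eta_0=dy$. The last assertion holds because the orbits in $T$ are not all closed.
\end{proof}

\subsection{Quoted results}

\begin{theo}[Schwartz \cite{S}]\label{t.schwartz}
A minimal set of a $C^2$ flow on a closed connected surface is a fixed point, a closed orbit, or the whole surface, which is then a torus.
\end{theo}

\begin{theo}[\cite{CHHL2,CDR,CHHL1,HT}]\label{t.reeb}
Let $\lambda$ be a contact form on a closed connected $3$-manifold, with finitely many closed Reeb orbits. Assume that $c_1(\ker\lambda)$ is torsion or that all closed Reeb orbits are non-degenerate. Then there are exactly two closed Reeb orbits. They are irrationally elliptic, and they are the cores of a genus one Heegaard splitting.
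\end{theo}

The number two is given by \cite{CHHL2} in the first case and by \cite{CDR} in the second. Ellipticity is proved in \cite{CHHL1}, and the splitting is then given by \cite[Theorem 1.2]{HT}.

\begin{theo}[Franks \cite{F}; Cardona--Rechtman \cite{CR}]\label{t.surface}\hfill
\begin{enumerate}
\item An area preserving homeomorphism of the closed annulus which is isotopic to the identity and has a periodic point has infinitely many interior periodic points.
\item Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, other than the disc and the annulus. A diffeomorphism of $\Sigma$ which preserves an area form and has no periodic point in $\partial\Sigma$ has infinitely many periodic points.
\end{enumerate}
\end{theo}

\section{Simplifying the collinearity locus}\label{s.col}

Taking a regular value of the ratio is the first step of \cite{BS}. The use of Theorem~\ref{t.schwartz} on the corresponding level is due to Alvarez, Bonatti and Santiago \cite{ABS}.

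\begin{lemm}\label{l.generic}
There is a dense set $\cR\subset\RR\setminus\{0\}$ of regular values of $\mu$ with the following property. For $c\in\cR$, every component of $\mu^{-1}(c)$ is either disjoint from $K$, or a good torus contained in the interior of $K$.
\end{lemm}

\begin{proof}
Let $D$ be the countable set of values taken by $\mu$ on the closed orbits contained in $K$.

\begin{clai}
Let $c\notin D\cup\{0\}$ be a regular value of $\mu$. If a component $S$ of $\mu^{-1}(c)$ meets $K$, then $S$ is a torus contained in $K$.
\end{clai}
\begin{proof}
The surface $S$ is closed, and $S\cap K=S\cap Z_c$ is a compact invariant set. In particular $X$ is tangent to $S$ at the points of this set. Let $X'$ be the orthogonal projection of $X|_S$ on $TS$. Then $S\cap K$ is invariant under $X'$, and it contains no zero and no closed orbit of $X'$. We conclude by applying Theorem~\ref{t.schwartz} to a minimal subset.
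\end{proof}

By Sard's theorem, the non-zero regular values of $\mu$ form a dense open set. Let $J$ be an open interval in this set. Then $\mu^{-1}(J)$ is a finite disjoint union of products $S_i\times J$, with $S_i$ connected and $\mu$ the second projection. The set $C_i=\{c\in J:\ S_i\times\{c\}\subset K\}$ is closed in $J$, so its frontier is closed and nowhere dense.

We put in $\cR$ all the points of $J$ which lie neither in $D$ nor in one of these frontiers. They are dense in $J$. If $c$ is such a point and $S_i\times\{c\}$ meets $K$, then by the claim $S_i$ is a torus and $c\in C_i$. Hence $c$ is interior to $C_i$. The nearby tori $S_i\times\{c'\}$ are components of $Z_{c'}$, so they are invariant.
\end{proof}

\section{Periods, actions, and the ends of the leaves}\label{s.leaves}

The aim of this section is the following statement.

\begin{prop}\label{p.ends}
For every non-compact leaf $L$, the ratio $\mu$ is constant on $\partial L$.
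\end{prop}

\subsection{The derivative of the action}

For $z$ in a leaf $L$ and $w\in\Lambda(L)$, the \emph{action} $\cA(L,w)$ is the integral of $\alpha$ along the loop $t\in[0,1]\mapsto\Phi_{tw}(z)$. It does not depend on $z$, because $\alpha$ is closed on $L$.

\begin{lemm}\label{l.action}\hfill
\begin{enumerate}
\item Let $z_s$ be a smooth arc in $M\setminus K$ with $\frac d{ds}B(z_s)=1$. Let $w_s=(p_s,q_s)$ be a period of the leaf $L_s$ of $z_s$, depending smoothly on $s$. Then
$$\frac d{ds}\cA(L_s,w_s)=p_s.$$
\item There is a constant $C$ such that $|p|\le C\big(|\cA(L,w)|+|q|\big)$ for every compact leaf $L$ and every period $w=(p,q)$ of $L$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $F(s,t)=\Phi_{tw_s}(z_s)$, with $t\in\RR/\ZZ$. Then $\partial_tF=p_sX+q_sY$ and $dB(\partial_sF)=1$. As $\iota_Yd\alpha=0$ and $\iota_Xd\alpha=-dB$, Stokes' formula gives
$$\frac d{ds}\cA(L_s,w_s)=\int_0^1d\alpha(\partial_sF,\partial_tF)\,dt=p_s.$$

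For the second item, average the definition of the action over the base point, for the Haar measure of $L$. This gives
$$\cA(L,w)=p\,\langle\alpha(X)\rangle+q\,\langle\alpha(Y)\rangle,$$
where brackets denote means over $L$. The first mean is at least $\min_M\alpha(X)>0$, and the second is bounded by $\max_M|\alpha(Y)|$.
\end{proof}

\subsection{Cylinders}

\begin{lemm}\label{l.dichotomy}
Let $L$ be a cylindrical leaf and $u=(a,b)$ a non-zero period of $L$. If $\cA(L,u)=0$, then $\mu=-a/b$ on $\partial L$. If $\cA(L,u)\ne0$, then every point of $\partial L$ lies on a closed orbit of $X$.
\end{lemm}

\begin{proof}
Let $V=aX+bY$ and $z\in\partial L$. By continuity, $V_1(z)=z$ and the integral of $\alpha$ along $t\in[0,1]\mapsto V_t(z)$ equals $\cA(L,u)$. Along the $X$-orbit of $z$ one has $V=(a+b\mu(z))X$. Therefore
$$\cA(L,u)=\big(a+b\mu(z)\big)\int_0^1\alpha(X)(V_t(z))\,dt,$$
and the integral is positive. If the action vanishes, then $a+b\mu(z)=0$, and $b\neq0$ by Remark~\ref{r.period}. If it does not, then $a+b\mu(z)$ is a non-zero period of $z$ for the flow of $X$.
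\end{proof}

The next lemma is the central one.

\begin{lemm}\label{l.cylinder}
Every period of a cylindrical leaf has zero action.
\end{lemm}

\begin{proof}
Assume that $u$ is a period of a cylinder $L$ with $\cA(L,u)\ne0$. Choose an arc $z_s$, $s\in[0,\delta]$, in $M\setminus K$ with $z_0\in L$ and $B(z_s)=B(z_0)+s$. Let $L_s$ be the leaf of $z_s$.

The action $\Phi$ preserves $B$ and is locally free off $K$. So, for $\delta$ small, the implicit function theorem gives a smooth family of non-zero periods $u_s=(a_s,b_s)\in\Lambda(L_s)$ with $u_0=u$. We may assume that $\cA(L_s,u_s)\neq0$ for all $s$. Each $L_s$ is a cylinder or a torus.

\begin{clai}
There are $0\le s_0<s_1\le\delta$ such that $L_{s_0}$ is a cylinder and $L_s$ is a torus for all $s\in(s_0,s_1]$.
\end{clai}
\begin{proof}
If $L_s$ is a cylinder, then by Lemma~\ref{l.dichotomy} $B(z_s)$ is the value of $B$ on a closed orbit of $X$. This happens for countably many $s$ at most, so some $L_{s_1}$ with $s_1>0$ is a torus. The set of $s$ for which $L_s$ is a torus is open and does not contain $0$. Take for $s_0$ the largest point of its complement in $[0,s_1]$.
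\end{proof}

The tori $L_s$, $s\in(s_0,s_1]$, form a trivial family and their lattices of periods vary smoothly. Choose a smooth family of periods $w_s=(p_s,q_s)\in\Lambda(L_s)$ on this interval, linearly independent of $u_s$.

By Remark~\ref{r.period}, $b_s\ne0$ on $[s_0,s_1]$. By the same remark, $q_s/b_s$ is never rational: otherwise a non-trivial integer combination of $u_s$ and $w_s$ would have second coordinate zero. By continuity,
\begin{equation}\label{e.rho}
q_s=\rho\,b_s\qquad\text{for a constant }\rho\notin\QQ.
\end{equation}
In particular $q_s$ is bounded. Put $\ell(s)=\cA(L_s,w_s)$. By Lemma~\ref{l.action}, there is a constant $C'$ such that
$$|\ell'(s)|=|p_s|\le C'\big(|\ell(s)|+1\big)\qquad\text{on }(s_0,s_1].$$
Gronwall's inequality shows that $\ell$ is bounded, and hence so is $p_s$.

Thus $w_s$ has an accumulation point $w$ as $s\to s_0$, and $w$ is a period of $L_{s_0}$. The group $\Lambda(L_{s_0})$ is cyclic, so $w=\kappa u_{s_0}$ with $\kappa\in\QQ$. Comparing second coordinates in \eqref{e.rho} gives $\rho=\kappa$, a contradiction.
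\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.ends}]
For a cylinder, combine Lemmas~\ref{l.dichotomy} and~\ref{l.cylinder}.

If $L$ is the plane through $z$, then $\partial L$ is the intersection of the nested compact connected sets $\overline{\{\Phi_v(z):|v|\ge R\}}$, $R>0$. So it is connected, and $\mu(\partial L)$ is an interval. Since $\partial L\subset K$ avoids the interior of $K$, Lemma~\ref{l.generic} shows that this interval avoids the dense set $\cR$. It is therefore a point.
\end{proof}

We write $\mu(\partial L)$ for this constant value. It never belongs to $\cR$.

\subsection{Separating the values of the ratio}

\begin{coro}\label{c.separate}
Let $c\in\cR$ and $h\in\RR$, and let $\Gamma$ be a connected subset of $B^{-1}(h)\setminus Z_c$. Then $\mu-c$ does not take both signs on $\Gamma\cap K$.
\end{coro}

\begin{proof}
Compact leaves are open and closed in $B^{-1}(h)$, so we may assume that $\Gamma$ meets none of them. Let $E_\pm\subset B^{-1}(h)$ be the union of the points of $K$ where $\pm(\mu-c)>0$ and of the non-compact leaves $L$ with $\pm(\mu(\partial L)-c)>0$. These two sets are disjoint and cover $\Gamma$. It suffices to show that neither accumulates on the other.

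Suppose that $z_n\in E_-$ converges to $z\in E_+$; the other case is symmetric. Leaves are open in $B^{-1}(h)$, so $z\in K$ and $\mu(z)>c$. For large $n$ we have $\mu(z_n)>c$, hence $z_n$ lies on a non-compact leaf $L_n$ with $\mu(\partial L_n)<c$. Being connected, $L_n$ meets $S=\mu^{-1}(c)\setminus Z_c$.

By Lemma~\ref{l.generic}, $S$ is compact and disjoint from $K$. So $S\cap B^{-1}(h)$ is covered by finitely many leaves, and one leaf $L$ equals $L_n$ for infinitely many $n$. Then $z\in\partial L$, which gives $\mu(z)<c$, a contradiction.
\end{proof}

\section{Prepared decompositions}\label{s.prepared}

Let $\cT$ be a finite union of disjoint good tori in the interior of $M$. A \emph{piece} of $\cT$ is a connected component $P$ of $M\setminus(\cT\cup\partial M)$. It is the interior of a compact manifold $N$, its \emph{completion}, which is a component of $M$ cut along $\cT$.

\begin{defi}
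A piece $P$ is \emph{stable} if there are a constant $c$ and a smooth $1$-form $\lambda$ on $P$ such that
\begin{equation}\label{e.stable}
\lambda(X)>0,\qquad d\lambda=c\,\Omega.
\end{equation}
We say that $\cT$ is \emph{prepared} if all its pieces are stable.
\end{defi}

For stable Hamiltonian structures, a decomposition of a similar shape is due to Cieliebak and Volkov \cite{CV1}. Here we have no stabilizing form to start from.

\subsection{Existence of a prepared family}

\begin{prop}\label{p.prepared}
There exists a prepared family $\cT$, possibly empty.
\end{prop}

\begin{proof}
Choose a sequence $(c_i)$ in $\cR$, and a sequence $(h_i)$ of regular values of $B$ not taken on $\partial M$, both dense in $\RR$. Put
$$\cT_j=\bigcup_{i\le j}\big(Z_{c_i}\cup B^{-1}(h_i)\big).$$
This is a finite union of disjoint good tori.

Assume that no $\cT_j$ is prepared. Each $\cT_j$ has finitely many pieces, and a piece contained in a stable piece is stable. By K\"onig's lemma there is a nested sequence $P_1\supset P_2\supset\cdots$, where $P_j$ is a piece of $\cT_j$ which is not stable.

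Let $P_\infty=\bigcap P_j$ and $\Gamma=\bigcap\overline{P_j}$. The set $\Gamma$ is compact and connected. The interval $B(P_j)$ avoids $h_1,\dots,h_j$, so $\Gamma$ lies in a single level $B^{-1}(h)$.

\begin{clai}
The ratio $\mu$ is constant on $P_\infty\cap K$.
\end{clai}
\begin{proof}
Otherwise there are $z,z'\in P_\infty\cap K$ and $c\in\cR$ with $\mu(z)<c<\mu(z')$. Choose terms $c'<c<c''$ of the sequence $(c_i)$, very close to $c$. Let $W$ be the union of the components of $\mu^{-1}([c',c''])$ which meet $Z_c$. By Lemma~\ref{l.generic} we may assume that $W\subset K$, and also that $z\notin W$.

The frontier of $W$ lies in $Z_{c'}\cup Z_{c''}$, hence in $\cT_j$ for large $j$. Then $P_j$, which is connected and contains $z$, is disjoint from $W$. Since $W$ is a neighborhood of $Z_c$, we get $\Gamma\cap Z_c=\emptyset$. As $z,z'\in\Gamma$, this contradicts Corollary~\ref{c.separate}.
\end{proof}

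Let $c$ be this constant, with $c=0$ if $P_\infty\cap K=\emptyset$, and put
$$\sigma=d\alpha-c\,\Omega=\iota_{Y-cX}\,\nu.$$
This closed form vanishes on $P_\infty\cap K$. The set $P_\infty\setminus K$ lies in the surface $B^{-1}(h)\setminus K$, so it has zero volume.

Let $\hat M$ be $M$ if $M$ is closed, and the double of $M$ otherwise, with a fixed metric. Let $\sigma_j$ be the $2$-form on $\hat M$ equal to $\sigma$ on $P_j$ and to zero elsewhere. By dominated convergence,
$$\|\sigma_j\|_{L^4}\longrightarrow0.$$
By Remark~\ref{r.surface}, $\sigma$ pulls back to zero on the boundary tori of $P_j$. Stokes' formula then shows that $\sigma_j$ is closed as a current. So its Hodge decomposition is
$$\sigma_j=\omega_j+d\beta_j,\qquad \beta_j=d^*G\sigma_j,$$
where $\omega_j$ is harmonic and $G$ is the Green operator of $\hat M$.

The operator $d^*G$ is bounded from $L^4$ to $W^{1,4}$, which embeds in $C^0$ in dimension $3$. Hence $\beta_j\to0$ uniformly. Also $\omega_j\to0$ in the finite-dimensional space of harmonic forms. By elliptic regularity, $\beta_j$ is smooth on $P_j$.

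\begin{clai}
For large $j$ there are smooth $1$-forms $\beta_j'$ on $P_j$ such that $d\beta'_j=\omega_j$ and $\sup_{P_j}|\beta'_j|\to0$.
\end{clai}
\begin{proof}
Let $\mathcal V$ be the finite-dimensional space of closed $2$-forms on $M$ spanned by $\Omega$ and the restrictions of the harmonic forms. Let $\mathcal E_j\subset\mathcal V$ consist of the forms which are exact on $P_j$. These subspaces increase with $j$, so they equal a fixed subspace $\mathcal E$ for all $j\ge j_0$.

On $P_j$ we have $\omega_j+c\,\Omega=d(\alpha-\beta_j)$. Thus $\omega_j|_M+c\,\Omega\in\mathcal E$ for $j\ge j_0$. Letting $j\to\infty$ gives $c\,\Omega\in\mathcal E$, and therefore $\omega_j|_M\in\mathcal E$.

The inclusion of $P_{j_0}$ in its completion is a homotopy equivalence. So every element of $\mathcal E$ has a smooth primitive on this compact manifold, and we may choose the primitive to depend linearly on the element. Let $\beta'_j$ be the primitive of $\omega_j$. It tends to zero uniformly because $\omega_j\to0$.
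\end{proof}

On $P_j$, the form $\lambda=\alpha-\beta_j-\beta'_j$ satisfies $d\lambda=d\alpha-\sigma=c\,\Omega$. For large $j$ it is positive on $X$, since $\min_M\alpha(X)>0$. So $P_j$ is stable, a contradiction.
\end{proof}

\subsection{Behavior at the boundary}

\begin{lemm}\label{l.boundary}
Let $P$ be a stable piece with completion $N$. Then the form $\lambda$ in \eqref{e.stable} can be chosen smooth on $N$, and such that near each boundary torus
\begin{equation}\label{e.model}
\lambda=a\,dx+(b+cr)\,dy,\qquad a>0.
\end{equation}
Here $(x,y,r)$ are coordinates as in Lemma~\ref{l.collar}, with $r\ge0$ on $N$, and the constants $a,b$ depend on the torus.
\end{lemm}

\begin{proof}
Changing $(r,y)$ into $(-r,-y)$ if necessary, we may assume that $r\ge0$ on $N$. On the collar $\{0<r<\varepsilon\}$ the form $\lambda-cr\,dy$ is closed. Hence $\lambda=a\,dx+(b+cr)\,dy+dv$ for some constants $a,b$ and some function $v$. We have $a+\partial_xv>0$, and integrating over a torus gives $a>0$.

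Replace $v$ by $\chi(r)v$, where $0\le\chi\le1$, $\chi=0$ near $0$ and $\chi=1$ near $\varepsilon$. This does not change $d\lambda$. The new form takes on $\partial_x$ the value $(1-\chi)a+\chi(a+\partial_xv)>0$, and it satisfies \eqref{e.model} near $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Take a prepared family. Its tori contain no closed orbit, by Lemma~\ref{l.collar}. Let $N$ be the completion of a piece, with $\lambda$ as in Lemma~\ref{l.boundary}.

If $c\ne0$, then $\lambda\wedge d\lambda=c\,\lambda(X)\,\nu$ never vanishes and $\iota_Xd\lambda=0$. So $\lambda$ is a contact form whose Reeb field is $X/\lambda(X)$.

If $c=0$, we use Tischler's argument \cite{Ti}. Approximate $\lambda$ by a closed form with rational periods which is still positive on $X$. A positive multiple of it has a primitive integral class, and it is the differential of a fibration $N\to\RR/\ZZ$ with connected fibers. Any fiber is a global cross section.
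\end{proof}

\section{Proof of Theorems~\ref{t.A} and~\ref{t.B}}\label{s.proof}

In this section $X$ has finitely many closed orbits and satisfies (H). This covers the domains $M\subset\RR^3$ of Theorem~\ref{t.B}. Indeed, $H_2(M;\QQ)$ is then spanned by the boundary tori. On each of them $TM/\RR X$ has the nowhere vanishing section given by the normal vector, so $e(X)$ is torsion.

We fix a prepared family. The way we analyze its pieces follows the scheme of \cite{HT} and \cite{CR}.

\begin{prop}\label{p.piece}
Let $N$ be the completion of a piece, with $\partial N\ne\emptyset$. Then either $N$ is a solid torus containing exactly one closed orbit, which is an irrationally elliptic core, or $N\simeq\TT^2\times[0,1]$ contains no closed orbit.
\end{prop}

Let $\lambda$ and $c$ be given by Lemma~\ref{l.boundary}. We separate the two cases $c=0$ and $c\neq0$.

\subsection{Pieces with a cross section}

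\begin{proof}[Proof of Proposition~\ref{p.piece} when $c=0$]
The manifold $N$ is the mapping torus of the first return map $\mathcal P$ on a global cross section $\Sigma$, and $\partial\Sigma\ne\emptyset$. The map $\mathcal P$ preserves the area form $\Omega|_\Sigma$. It has finitely many periodic points, none of them on $\partial\Sigma$. By Theorem~\ref{t.surface}(2), $\Sigma$ is an annulus or a disc.

If $\Sigma$ is an annulus, then Theorem~\ref{t.surface}(1) applied to $\mathcal P^2$ shows that there is no periodic point. So $\mathcal P$ does not exchange the two boundary circles, for its Lefschetz number would then be $2$. Hence $N\simeq\TT^2\times[0,1]$.

If $\Sigma$ is a disc, then $\mathcal P$ has an interior fixed point $z$, whose orbit is a core of the solid torus $N$. Blow up $z$ into its circle of directions. We get an area preserving homeomorphism of the closed annulus, isotopic to the identity, with finitely many interior periodic points. By Theorem~\ref{t.surface}(1) it has no periodic point at all. So $z$ is the only periodic point of $\mathcal P$, and no power of $D\mathcal P(z)$ has a real eigenvector. As $\det D\mathcal P(z)=1$, the orbit of $z$ is irrationally elliptic.
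\end{proof}

\subsection{Contact pieces}

Assume that $c\ne0$, and let $T_1,\dots,T_k$ be the components of $\partial N$. A \emph{slope} on $T_i$ is a primitive element of $H_1(T_i;\ZZ)$, up to sign. The next construction is a contact cut \cite{L}, as used in \cite{HT}.

\begin{lemm}\label{l.filling}
On each $T_i$ there are infinitely many slopes $m$ with the following property. The form $\lambda$ extends as a contact form over the solid torus glued along $T_i$ with meridian $m$. The only closed Reeb orbit in this solid torus is its core, which is irrationally elliptic.
\end{lemm}

\begin{proof}
Use the coordinates of \eqref{e.model}, and identify $H_1(T_i;\ZZ)$ with $\Lambda$. A primitive vector $m=(m',m'')\in\Lambda$ has $m''\ne0$, by Lemma~\ref{l.collar}. The quotients $m'/m''$ are dense in $\RR$, so for infinitely many slopes we have
$$r_0:=-\frac1c\Big(b+a\,\frac{m'}{m''}\Big)<0.$$
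Fix one of them, and extend $\lambda$ to $(\RR^2/\Lambda)\times[r_0,0]$ by formula \eqref{e.model}.

Complete $m$ to a basis $(m,l)$ of $\Lambda$, with $l=(l',l'')$, and let $(\phi,\psi)\in(\RR/\ZZ)^2$ be the corresponding angular coordinates. Putting $\varrho=\sqrt{r-r_0}$, we get
$$\lambda=c\,m''\varrho^2\,d\phi+(A+c\,l''\varrho^2)\,d\psi,\qquad A=\frac{a\,(l'm''-m'l'')}{m''}\ne0.$$
Collapse the $\phi$-circles at $\varrho=0$, and view $(\varrho,2\pi\phi)$ as polar coordinates on a disc. Then $\lambda$ is smooth on the resulting solid torus, and
$$\lambda\wedge d\lambda=2Ac\,m''\,\varrho\,d\varrho\wedge d\phi\wedge d\psi$$
is a volume form, including along the core. Off the core the Reeb field is $\partial_x/a$, a constant field of irrational direction on the tori. So the core is the only closed orbit, and its return map is an irrational rotation.
\end{proof}

\begin{lemm}\label{l.slopes}
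One can choose slopes $m_i$ on $T_i$, as in Lemma~\ref{l.filling}, whose images in $H_1(N;\QQ)$ are linearly independent.
\end{lemm}

\begin{proof}
The kernel $\mathcal L$ of $H_1(\partial N;\QQ)\to H_1(N;\QQ)$ is isotropic for the intersection form. Assume that $m_1,\dots,m_{i-1}$ have been chosen with independent images.

Suppose that two distinct slopes $m,\tilde m$ on $T_i$ both have their images in the span of the images of $m_1,\dots,m_{i-1}$. Then $m-n$ and $\tilde m-\tilde n$ belong to $\mathcal L$, for some linear combinations $n,\tilde n$ of $m_1,\dots,m_{i-1}$. Their intersection number is $m\cdot\tilde m\ne0$, which is impossible. So at most one slope on $T_i$ has to be avoided.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.piece} when $c\ne0$]
Fill $N$ along the slopes of Lemma~\ref{l.slopes}. We obtain a closed connected manifold $\hat N$ with a contact form $\hat\lambda$. Its closed Reeb orbits are the closed orbits of $X$ in $N$ and the $k$ cores, so they are finite in number.

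Let us check the hypothesis of Theorem~\ref{t.reeb}. If the closed orbits of $X$ are non-degenerate, then so are those of $\hat\lambda$. Assume instead that $e(X)$ is torsion. In the exact sequence
$$H_2(N;\QQ)\to H_2(\hat N;\QQ)\to H_2(\hat N,N;\QQ)\to H_1(N;\QQ),$$
the third group is generated by the $k$ meridian discs, which are sent to the classes $m_i$. By Lemma~\ref{l.slopes} the last arrow is injective, so the first is onto. On $N$ the bundle $\ker\hat\lambda$ is isomorphic to $TN/\RR X$. Hence $c_1(\ker\hat\lambda)$ vanishes on $H_2(\hat N;\QQ)$, that is, it is torsion.

By Theorem~\ref{t.reeb}, $\hat\lambda$ has exactly two closed orbits, which are irrationally elliptic cores of a genus one Heegaard splitting of $\hat N$. So $k\le2$. If $k=2$, then $N$ is the complement of tubular neighborhoods of both cores. It is $\TT^2\times[0,1]$ and contains no closed orbit. If $k=1$, then $N$ is the complement of a tubular neighborhood of one core. It is a solid torus, and its core is the other closed orbit.
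\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Suppose first that the prepared family is empty, so that $M$ itself is a stable piece. If $c\ne0$, then $X$ is a multiple of a Reeb field and Theorem~\ref{t.reeb} gives case~(1). If $c=0$, then $X$ has a global cross section $\Sigma$. Since $T\Sigma\simeq (TM/\RR X)|_\Sigma$, the Euler characteristic of $\Sigma$ vanishes when $e(X)$ is torsion. This is case~(2).

Suppose now that the family is not empty. Every completion then has non-empty boundary, and by Proposition~\ref{p.piece} it is a solid torus or a thickened torus. As $M$ is closed and connected, the pieces form either a cycle of thickened tori, or a chain of thickened tori (possibly none) with a solid torus at each end.

In the first situation $M$ is a $\TT^2$-bundle over the circle and $X$ has no closed orbit, which is case~(3). In the second, any torus of the family is a Heegaard surface. The only closed orbits are the two cores, and they are irrationally elliptic. This is case~(1).
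\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
Assume that $X$ has finitely many closed orbits. Since $\partial M\ne\emptyset$, Proposition~\ref{p.piece} applies to every piece. The pieces form a chain, at least one end of which is a component of $\partial M$. If the other end is a solid torus, we are in case~(1). Otherwise all the pieces are thickened tori without closed orbits, and we are in case~(2).
\end{proof}

\end{document}
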